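# Negative von Neumann entropy production at arbitrary system–bath coupling: Exact bounds for the correlated thermal state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that the von Neumann entropy production of a driven spin can be negative when the spin and its heat bath start in their joint thermal state. We establish this effect analytically, at arbitrary coupling and with no Markovian approximation. For any finite system linearly coupled to a harmonic bath, we show that the production is never below one half of the initial interaction energy divided by the temperature, and that this bound is sharp. For the spin-boson model with a Drude bath whose cutoff is at least the initial level splitting, we prove that quasi-statically raising the splitting by a factor of four or more gives negative production at every coupling strength and every temperature. When the final splitting is at most $2k_BT$, any increase suffices, for any spectral distribution and coupling. At sufficiently strong coupling, the production is negative for every monotonic protocol, however fast. The results on the sign concern processes that end in equilibrium.

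## I. INTRODUCTION

A statement of the second law for a small quantum system requires a choice of entropy and of heat. A common choice is the von Neumann entropy of the reduced state, together with the energy change of the bath. The resulting entropy production is nonnegative if the system is initially uncorrelated with a thermal bath [1]. A system that has been in contact with its bath, however, is in the correlated thermal state of the total Hamiltonian. The production derived from the Helmholtz energy, called the Boltzmann entropy production below, is then still nonnegative [2]. The von Neumann production need not be.

Apparent violations of the Clausius inequality have been analyzed in detail for the exactly solvable Brownian oscillator [3–5], and have been discussed for a two-level system [6]. For the production considered here, the evidence in spin systems comes from the hierarchical equations of motion (HEOM). Goyal, He, and Kawai found negative values [7]. Sakamoto and Tanimura [8] raised the splitting of a spin by a factor of $3/2$, using a Drude bath at three temperatures. They found negative von Neumann production over a range of couplings, and estimated that it falls short of the Boltzmann production by about half the change of the interaction energy, in thermal units.

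General arguments give lower bounds but do not determine the sign. The production is at least $-\Xi$, where $\Xi$ is a relative entropy of the initial state [9,10]. Reference 10 estimates this quantity in a way that depends on the dimension of the bath. For a harmonic bath, the argument behind the thermal area law [11] gives $\Xi\le\beta|\langle H_I\rangle|$, where $\langle H_I\rangle$ is the interaction energy. We know of no proof of negativity for a spin at arbitrary coupling.

In this paper, we halve the upper bound on $\Xi$, which makes it sharp, and pair it with a lower bound. We then derive a differential inequality for the interaction energy of each bath mode. Together, these give conditions for negativity that involve neither the coupling strength nor the temperature.

Section II introduces the model and the two entropy productions. Section III presents the results, and Sec. IV discusses their scope. The longer derivations are in the appendices.

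## II. SYSTEM–BATH MODEL AND THERMODYNAMIC VARIABLES

### A. Hamiltonian

We set $\hbar=k_B=1$. A finite-dimensional system $A$ is coupled to a bath $B$ through $H(t)=H_A(t)+H_I+H_B$, where

$$
H_B=\tfrac12\sum_j(p_j^2+\omega_j^2q_j^2),\qquad H_I=\sum_jH_{I,j},\qquad H_{I,j}=g_jVq_j ,
$$

and $\|V\|\le1$. The spectral distribution function and the reorganization energy are

$$
J(\omega)=\sum_j\frac{\pi g_j^2}{2\omega_j}\delta(\omega-\omega_j),\qquad
\lambda=\sum_j\lambda_j=\int_0^\infty\frac{J(\omega)}{\pi\omega}\,d\omega ,
$$

with $\lambda_j=g_j^2/2\omega_j^2$. We assume $0<\lambda<\infty$. The Drude form is $J(\omega)=\eta\gamma^2\omega/(\omega^2+\gamma^2)$.

In the spin-boson model, $H_A=-\epsilon\sigma_z/2$ and $V=\sigma_x$. The splitting $\epsilon$ is driven from $\epsilon_0\ge0$ to $\epsilon_1>\epsilon_0$, and we write $x=\beta\epsilon/2$. Reference 8 uses $\gamma=\epsilon_0$, $\epsilon_1=3\epsilon_0/2$, and $\beta\epsilon_0=0.5$, $1$, and $3$.

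### B. Boltzmann and von Neumann entropy production

The initial state is $\rho(0)\propto e^{-\beta H(0)}$. Let $\rho_B=e^{-\beta H_B}/Z_B$, $Z_A=\operatorname{tr}e^{-\beta H}/Z_B$, and $F_A=-\beta^{-1}\ln Z_A$. With $W$ the work and $S$ the von Neumann entropy, the two productions of Ref. 8 are

$$
\Sigma^B=\beta(W-\Delta F_A),\qquad \Sigma^{vN}=\Delta S(\rho_A)+\beta\Delta\langle H_B\rangle .
$$

For a joint state $\sigma$ with marginal $\sigma_A$, define the relative entropy

$$
\Xi[\sigma]=D(\sigma\,\|\,\sigma_A\otimes\rho_B)=-S(B|A)_\sigma+\beta\langle H_B\rangle_\sigma+\ln Z_B\ge0. \tag{1}
$$

Unitary evolution conserves the total entropy, so [1,9]

$$
\Sigma^{vN}(t)=\Xi[\rho(t)]-\Xi[\rho(0)]. \tag{2}
$$

For a thermal state, Eq. (1) becomes the state function

$$
\Xi=S(\rho_A)-\beta\langle H_A+H_I\rangle-\ln Z_A. \tag{3}
$$

We call a process *completed* if $\rho_A$ and $\langle H_I\rangle$ relax to their equilibrium values for the final Hamiltonian. This is the situation considered in Ref. 8. Energy conservation and Eq. (3) then give

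$$
\Sigma^{vN}=\Sigma^B+\Sigma^{qs},\qquad \Sigma^{qs}\equiv\Xi_1-\Xi_0, \tag{4}
$$

where the subscripts label the initial and final equilibrium states. Thus $\Sigma^{qs}$ is the von Neumann production of a quasi-static process, for which $W=\Delta F_A$. Our statements about $\Xi$ and $\Sigma^{qs}$ involve only equilibrium quantities and require no assumption about the dynamics.

### C. Imaginary-time representation

The spin-boson model is equivalent to a continuous Ising ferromagnet [12]. Measure imaginary time in units of $\beta$, and let $s_\tau=\pm1$ be the path of $\sigma_x$ on a circle of unit length. A path with $N$ sign changes, or kinks, has weight $x^Ne^{-\mathcal E}$, where

$$
\mathcal E=\frac12\iint K(a-b)(1-s_as_b)\,da\,db,\qquad
K(\tau)=\beta^2\int_0^\infty\frac{J(\omega)}{\pi}\frac{\cosh\beta\omega(\frac12-\tau)}{\sinh(\beta\omega/2)}\,d\omega .
$$

The kernel is positive and is extended periodically, and $\int_0^1K=2\beta\lambda$. If $2\mathcal Z(x)$ is the total weight of all paths, then $Z_A=2e^{\beta\lambda}\mathcal Z$ and $m\equiv\langle\sigma_z\rangle=\mathcal Z'/\mathcal Z$.

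Let $\chi(\tau)=\langle s_0s_\tau\rangle=\chi(1-\tau)$. Differentiating $\ln Z_A$ with respect to $g_j$ gives $\langle H_{I,j}\rangle=-2\lambda_jw(\omega_j)$, with

$$
w(\omega)=\int_0^1P_\nu(\tau)\chi(\tau)\,d\tau,\qquad P_\nu(\tau)=\frac{\nu e^{-\nu\tau}}{1-e^{-\nu}},\qquad \nu=\beta\omega. \tag{5}
$$

Summing over modes, $\beta\langle H_I\rangle=-\int_0^1K\chi$. By parity, $\rho_A=(1+m\sigma_z)/2$, and Eq. (3) yields

$$
\partial_x\Xi=\delta\,m'-I,\qquad \delta\equiv x-\operatorname{artanh}m,\qquad I\equiv\beta\,\partial_x\langle H_I\rangle. \tag{6}
$$

Both $\delta\,m'$ and $I$ are nonnegative, as shown below, so the sign of Eq. (6) is decided by their competition.

All of these equilibrium quantities are continuous in $K\in L^1$. Non-strict inequalities among them that hold for finite baths therefore extend to continuous $J$.

## III. RESULTS

### A. Bounds from the interaction energy

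Our first result is not restricted to a spin.

**Theorem 1.** *Let $A$ be any finite-dimensional system, and define $w_j$ in the thermal state by $\langle H_{I,j}\rangle=-2\lambda_jw_j$. Then*

$$
\beta\sum_j\lambda_jw_j^2\;\le\;\Xi\;\le\;\beta\sum_j\lambda_jw_j=-\frac\beta2\langle H_I\rangle. \tag{7}
$$

*Consequently, for every driving protocol and at every time,*

$$
\Sigma^{vN}(t)\ge\frac\beta2\langle H_I\rangle_0. \tag{8}
$$

Equation (7) is derived in Appendix A, and Eq. (8) follows from Eqs. (1) and (2). The right-hand side of Eq. (8) is a single equilibrium average, available from the first tier of the HEOM.

For a spin with $\epsilon=0$, all $w_j=1$ and both bounds in Eq. (7) equal $\beta\lambda$. Starting from this state, $\Sigma^{qs}\le-\beta\Delta\langle H_I\rangle/2$ for any final splitting. Equation (10) below shows that $w\to0$ as $\epsilon_1\to\infty$. Hence $\Sigma^{qs}\to-\beta\lambda=\beta\langle H_I\rangle_0/2$, and the factor $1/2$ in Eq. (8) cannot be improved.

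### B. Negativity at all couplings and temperatures

To compare two nonzero splittings, we need to know how fast $w$ decreases. Appendix B proves the following properties of the spin-boson model, for every $J$, $\beta$, and $\epsilon>0$:

$$
\frac{\omega}{\omega+\epsilon}\le w(\omega)<1,\qquad \omega[1-w(\omega)]\ \text{is nondecreasing in }\omega, \tag{9}
$$

$$
-\epsilon\,\partial_\epsilon w(\omega)\ge w(\omega)[1-w(\omega)]. \tag{10}
$$

**Theorem 2.** *Suppose that $J(\omega)\le\eta\omega$, that $\epsilon_0>0$, and that $\kappa>2$ satisfies*

$$
4(\kappa-1)(\kappa-2)\int_{\epsilon_0/(\kappa-2)}^\infty\frac{J(\omega)}{\eta\omega}\,\frac{(\kappa-2)\omega-\epsilon_0}{(\omega+\epsilon_0)(\omega+\kappa\epsilon_0)}\,d\omega>1. \tag{11}
$$

*Then $\Sigma^{qs}<0$ for all $\epsilon_1\ge\kappa\epsilon_0$. In particular, for a Drude bath with $\gamma\ge\epsilon_0$,*

$$
\epsilon_1\ge4\epsilon_0\quad\Longrightarrow\quad\Sigma^{qs}<0\qquad\text{for all }\eta>0\text{ and all }0<\beta<\infty .
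$$

Condition (11) depends only on the shape of $J$, and it holds for all sufficiently large $\kappa$. For a Drude bath, the integral diverges as $\gamma/\epsilon_0\to\infty$, so any $\kappa>2$ works if the bath is fast enough.

*Proof.* Equation (10) says that $\epsilon w/(1-w)$ is nonincreasing in $\epsilon$. Writing $y(\omega)=1-w_0(\omega)$, we obtain

$$
w_1\le\frac{1-y}{1+(\kappa-1)y}.
$$

Apply the lower bound in Eq. (7) to the initial state and the upper bound to the final state. This gives

$$
-\Sigma^{qs}\ge\beta\int_0^\infty\frac{J(\omega)}{\pi\omega}\,y\,\varphi(y)\,d\omega,\qquad
\varphi(y)=\frac{(1-y)[\kappa-2-(\kappa-1)y]}{1+(\kappa-1)y}. \tag{12}
$$

The function $\varphi$ is positive and decreasing for $0\le y<y_*=(\kappa-2)/(\kappa-1)$. For $y\ge y_*$, we have $1+(\kappa-1)y\ge\kappa-1$, so

$$
y\varphi(y)\ge(1-y)^2-\frac{1-y}{\kappa-1}\ge-\frac1{4(\kappa-1)^2}.
$$

If $y(\omega)<y_*$ for all $\omega>0$, Eq. (12) proves the claim. Otherwise, let $\Omega>0$ be the largest frequency at which $y\ge y_*$. By Eq. (9), $\Omega\le\omega_c\equiv\epsilon_0/(\kappa-2)$. We split the integral in Eq. (12) into three parts.

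- The range $\omega<\Omega$ contributes at least $-\eta\Omega/[4\pi(\kappa-1)^2]$.
- The range $\Omega<\omega<\omega_c$ contributes a nonnegative amount.
- For $\omega>\omega_c$, Eq. (9) gives $y_*\Omega/\omega\le y\le\epsilon_0/(\omega+\epsilon_0)$, and therefore

$$
y\varphi(y)\ge y_*\Omega\,\frac{(\kappa-2)\omega-\epsilon_0}{(\omega+\epsilon_0)(\omega+\kappa\epsilon_0)} .
$$

The first and third estimates are both proportional to the unknown $\Omega$. Their sum is positive when Eq. (11) holds.

For the Drude bath with $\gamma\ge\epsilon_0$, put $u=\omega/\epsilon_0$ and $\kappa=4$. Then $J/\eta\omega\ge1/(1+u^2)$, and $(2u-1)/[(u+1)(u+4)]\ge1/10$ for $1\le u\le14$. The left-hand side of Eq. (11) is thus at least $2.4(\arctan14-\pi/4)>1.7$. ∎

### C. Small changes of the splitting

At moderate and high temperatures, we can compare the two terms of Eq. (6) directly. No minimum ratio is then needed, and $J$ is arbitrary.

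**Theorem 3.** *For any $J$, $\beta$, and $0\le\epsilon_0<\epsilon_1$, we have $\Delta\langle H_I\rangle>0$ and*

$$
-\beta\Delta\langle H_I\rangle\le\Sigma^{qs}\le-[1-c(x_1)]\,\beta\Delta\langle H_I\rangle,\qquad
c(x)=\frac{x\coth x+\cosh^2x}{4}. \tag{13}
$$

*Since $c$ is increasing and $c(1)<0.93$, it follows that $\Sigma^{qs}<0$ whenever $\beta\epsilon_1\le2$.*

The derivation is in Appendix C. For the ramp of Ref. 8, Eq. (13) gives

$$
\Sigma^{qs}\le-0.45\,\beta\Delta\langle H_I\rangle\quad(\beta\epsilon_0=0.5),\qquad
\Sigma^{qs}\le-0.28\,\beta\Delta\langle H_I\rangle\quad(\beta\epsilon_0=1),
$$

at every coupling. Because $c(0)=1/2$, the estimate $\Sigma^B-\Sigma^{vN}\approx\beta\Delta\langle H_I\rangle/2$ of Ref. 8 becomes a rigorous lower bound on this difference in the high-temperature limit.

### D. Driving at finite speed

At finite speed, the positive term $\Sigma^B$ in Eq. (4) can dominate. For a sudden quench and $\eta\to0$, for example, $\Sigma^{qs}$ vanishes while $\Sigma^B$ stays positive. Strong coupling rules this out.

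**Theorem 4.** *Fix $\beta$, $0<\epsilon_0<\epsilon_1$, and a shape $J_1$, and let $J=\eta J_1$. There is an $\eta_*$ such that, for $\eta>\eta_*$, $\Sigma^{vN}<0$ in every completed process with nondecreasing, piecewise smooth $\epsilon(t)$. The threshold does not depend on the shape or duration of the protocol.*

The derivation is in Appendix D. This result applies to the finite-time ramp of Ref. 8 at all three of its temperatures.

## IV. CONCLUDING REMARKS

The von Neumann and Boltzmann entropy productions differ by the change of one state function, $\Xi$. For a harmonic bath, we have bounded $\Xi$ from both sides by the interaction energies of the modes. For the spin-boson model, these bounds show that negative production persists at every coupling and temperature when the splitting is raised by a fixed factor. It also occurs for arbitrarily small increases when the splitting is at most twice the thermal energy.

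Two limitations remain. First, we have not proved relaxation to equilibrium or the attainment of the quasi-static limit. These enter the interpretation of Theorems 2–4 through Eq. (4), whereas Eq. (8) holds without them. Second, we expect $\Xi$ to decrease with $\epsilon$ for all parameters, but we have not proved this. In particular, for the ratio $3/2$ at $\beta\epsilon_0=3$, our results establish negativity only at strong coupling. Closing this gap amounts to proving $\delta\,m'\le I$ at all temperatures.

## Appendix A: Derivation of Eq. (7)

**Upper bound.** We use the conditional entropy power inequality of De Palma and Trevisan [13]. Let $B$ and $E$ be $n$-mode systems of finite mean energy, conditionally independent given a system $A$ of finite entropy. Let $B'$ be the output of a beam splitter of transmissivity $\theta\in[0,1]$. Then

$$
e^{S(B'|A)/n}\ge\theta\,e^{S(B|A)/n}+(1-\theta)\,e^{S(E|A)/n}.
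$$

By concavity of the logarithm, $S(B'|A)\ge\theta S(B|A)+(1-\theta)S(E|A)$.

Take $AB$ in the thermal state $\rho$, and take $E$ to be an independent copy of the bath in the state $\rho_B$. Mix each mode with its copy at transmissivity $\theta=\zeta^2$, where $0\le\zeta<1$. The output state $\sigma$ satisfies

$$
\sigma_A=\rho_A,\qquad \langle H_I\rangle_\sigma=\zeta\langle H_I\rangle,\qquad
\langle H_B\rangle_\sigma=\zeta^2\langle H_B\rangle+(1-\zeta^2)\operatorname{tr}\rho_BH_B .
$$

Equation (1) now gives $\Xi[\sigma]\le\zeta^2\Xi$. This step is the entropy contraction of the bosonic Ornstein–Uhlenbeck semigroup [14].

Because the marginals on $A$ agree,

$$
0\le D(\sigma\|\rho)=\Xi[\sigma]-\Xi+\beta\big(\langle H_I\rangle_\sigma-\langle H_I\rangle\big)
\le-(1-\zeta)\big[(1+\zeta)\Xi+\beta\langle H_I\rangle\big].
$$

Hence $(1+\zeta)\Xi\le-\beta\langle H_I\rangle$. The choice $\zeta=0$ gives the area-law bound, and the limit $\zeta\to1$ gives Eq. (7).

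**Lower bound.** Put $O=-\beta\sum_jw_jH_{I,j}$. The Gibbs variational principle and the Golden–Thompson inequality give

$$
\Xi\ge\langle O\rangle-\ln\operatorname{tr}e^{\ln\rho_A+\ln\rho_B+O}\ge\langle O\rangle-\ln\operatorname{tr}\big[\rho_A\,e^{\ln\rho_B+O}\big].
$$

Completing the square in each $q_j$ yields $\operatorname{tr}_Be^{\ln\rho_B+O}=\exp(\beta V^2\sum_j\lambda_jw_j^2)$. Since $V^2\le1$ and $\langle O\rangle=2\beta\sum_j\lambda_jw_j^2$, the lower bound follows.

## Appendix B: Derivation of Eqs. (9) and (10)

### 1. Elementary properties

The spectral representation makes $\chi$ a positive mixture of exponentials, so $\chi$ is log-convex on $[0,1]$. The mean kink density is $xm\le x$. Thus $\chi$ is Lipschitz and $\chi'(0^+)\ge-2x$, which implies $\chi(\tau)\ge e^{-2x\tau}$. The last bound also holds for the periodic extension to all $\tau\ge0$. Therefore

$$
w=\int_0^\infty\nu e^{-\nu\tau}\chi(\tau)\,d\tau\ge\frac{\nu}{\nu+2x}=\frac{\omega}{\omega+\epsilon}.
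$$

For $x>0$, kinks occur with positive probability, so $w<1$. Integration by parts in Eq. (5) gives

$$
\nu(1-w)=\int_0^1P_\nu(\tau)[-\chi'(\tau)]\,d\tau. \tag{B1}
$$

The function $-\chi'$ is nonincreasing, and the probability density $P_\nu$ shifts toward smaller $\tau$ as $\nu$ grows. Hence Eq. (B1) is nondecreasing in $\nu$. This proves Eq. (9).

### 2. Duplicated paths

We use Ginibre's duplication method [15]. Take two independent paths $s$ and $s'$, and denote their joint average by $\mathbb E$. Their $2n$ kinks cut the circle into arcs on which, alternately, $s'=s$ and $s'=-s$. Call the unions of these arcs $C$ and $D$, respectively.

Given $C$ and $D$, the pair of paths is specified by the value of $s$ on each arc, and all choices are allowed. The weight is

$$
x^{2n}\exp\Big[-2\beta\lambda+\iint_{C\times C}K\,s_as_b+\iint_{D\times D}K\,s_as_b\Big].
$$

Conditionally, the arc values in $C$ and in $D$ thus form two independent Ising ferromagnets in zero field. Their pair correlations are nonnegative by the first Griffiths inequality.

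For a kink at $p$, let $s_p^C$ and $s_p^D$ be the values of $s$ on the two adjacent arcs. For fixed times $a$ and $b$, define

$$
u_p=\mathbb 1_{a\in C,\,b\in D}\,\langle s_p^Cs_a\rangle\langle s_p^Ds_b\rangle\ge0,\qquad
v_p=\mathbb 1_{a\in D,\,b\in C}\,\langle s_p^Ds_a\rangle\langle s_p^Cs_b\rangle\ge0,
$$

where the brackets are the conditional averages.

The kink belongs to $s$ exactly when $s_p^Cs_p^D=-1$, so $N-N'=-\sum_ps_p^Cs_p^D$. Moreover, $s_as_b-s'_as'_b$ equals $2s_as_b$ if $a$ and $b$ lie in different sets, and it vanishes otherwise. Since $x\partial_x\chi$ is the covariance of $N$ and $s_as_b$,

$$
-x\,\partial_x\chi(a-b)=-\tfrac12\mathbb E\big[(N-N')(s_as_b-s'_as'_b)\big]=\mathbb E\sum_p(u_p+v_p). \tag{B2}
$$

The difference $v_p-u_p$ can be expressed through $\chi$ alone. Let $o_p=+1$ if $C$ lies to the right of $p$, and $o_p=-1$ otherwise. Let $\Delta s_p$ and $\Delta s'_p$ denote the jumps at $p$. Checking the cases in which $s$ or $s'$ jumps gives

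$$
s_p\Delta s'_p-s'_p\Delta s_p=2o_p\,s_p^Cs_p^D .
$$

Multiply this by $h(p)s_as'_b$ for a bounded function $h$, sum over the kinks, and average. On the left, the two paths factorize. On the right, terms with $a$ and $b$ in the same set vanish under spin reversal of the other set. We obtain

$$
\int_0^1h(p)\big[\chi(p-a)\chi'(p-b)-\chi'(p-a)\chi(p-b)\big]dp=2\,\mathbb E\sum_ph(p)\,o_p(v_p-u_p). \tag{B3}
$$

This is a continuum form of the Pfaffian relation for Ising boundary correlations [16].

Set $a=0$ and $b=d\in(0,1)$, and define

$$
f(d)=-\int_0^d\chi(d-p)\chi'(p)\,dp .
$$

By the symmetry of $\chi$, the bracket in Eq. (B3) integrates to $2f(d)$ over $(0,d)$ and to $-2f(1-d)$ over $(d,1)$. Choose $h=\pm1$ on these two intervals and use $|v_p-u_p|\le u_p+v_p$. Equation (B2) then gives

$$
-x\,\partial_x\chi(d)\ge|f(d)|+|f(1-d)|. \tag{B4}
$$

### 3. Average over one mode

Multiply Eqs. (5) and (B1), and collect the terms in which the two integration variables sum to $d$ or to $2-d$. Using the symmetry of $\chi$,

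$$
w(1-w)=\frac{\nu}{(1-e^{-\nu})^2}\int_0^1\big[e^{-\nu d}-e^{-\nu(2-d)}\big]f(d)\,dd .
$$

For $0\le d\le1$,

$$
0\le e^{-\nu d}-e^{-\nu(2-d)}\le(1-e^{-\nu})\big[e^{-\nu d}+e^{-\nu(1-d)}\big],
$$

because the last two expressions differ by $e^{-\nu(1-d)}-e^{-\nu(1+d)}\ge0$. Hence

$$
w(1-w)\le\int_0^1P_\nu(d)\big[|f(d)|+|f(1-d)|\big]dd\le-x\,\partial_xw,
$$

which is Eq. (10).

Pointwise inequalities of the type $-x\partial_x\chi\ge\chi(1-\chi)$ are known for random-cluster models [17]. Averaging such an inequality would not give Eq. (10), since $w(1-w)$ exceeds the average of $\chi(1-\chi)$.

## Appendix C: Derivation of Eq. (13)

Let $Q(\ell)$ be the value of $\mathcal E$ for two kinks a distance $\ell$ apart, and put

$$
r=\int_0^1e^{-Q(\ell)}d\ell,\qquad R=\int_0^1Q(\ell)e^{-Q(\ell)}d\ell>0 .
$$

**Lower bound on $I$.** Keep only the terms with $n=1$ in Eq. (B2). For kinks at $t_1<t_2$, there are eight pairs of paths, each of weight $x^2e^{-Q(t_2-t_1)}$. For each of them, $\sum_p(u_p+v_p)=2$ when the kinks separate $a$ from $b$. The total weight of all pairs is $4\mathcal Z^2$.

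Now multiply by $K(a-b)$ and integrate over $a$ and $b$. The integral of $K$ over separated pairs is $Q(t_2-t_1)$, so

$$
I\ge\frac{4x}{\mathcal Z^2}\int_{t_1<t_2}Qe^{-Q}\,dt_1dt_2=\frac{2xR}{\mathcal Z^2}.
$$

In particular, $I>0$ for $x>0$.

For small $x$, the kink expansion gives $m=rx+O(x^3)$ and $\beta\langle H_I\rangle=-2\beta\lambda+Rx^2+O(x^4)$. By Eq. (6),

$$
\Xi+\tfrac12\beta\langle H_I\rangle=\tfrac12x^2[r(1-r)-R]+O(x^4).
$$

Theorem 1 therefore requires $R\ge r(1-r)$, and for all $x$,

$$
I\ge\frac{2x\,r(1-r)}{\mathcal Z^2}. \tag{C1}
$$

**Upper bound on $\delta\,m'$.** Expand $Z_A$ in powers of $H_I$ in the eigenbasis of $\sigma_z$. Wick's theorem pairs the flips of $\sigma_z$ with positive weights $K$. A path and its spin reversal together contribute $2\cosh xM$, where $M=|\int_0^1\sigma_z(\tau)d\tau|$. Hence

$$
\mathcal Z(x)=\overline{\cosh xM}, \tag{C2}
$$

where the bar is an average over an $x$-independent probability distribution on $[0,1]$, with $\overline{M^2}=\mathcal Z''(0)=r$. It follows that $m'\ge0$, $0\le m\le\tanh x$, and $0\le\delta\le x$.

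We need three elementary inequalities for $0\le M\le1$. The inequality $M\tanh x\le\tanh xM$ gives $\mathcal Z''\le\mathcal Z'\coth x$. The inequality $\sinh xM\le M\sinh x$ gives $\mathcal Z'\le r\sinh x$. Finally, convexity of $\sinh(xu)/u$ in $u$ gives

$$
\begin{aligned}
\sinh x\cosh xM-M\cosh x\sinh xM
&=\frac{1-M^2}{2}\left[\frac{\sinh x(1+M)}{1+M}+\frac{\sinh x(1-M)}{1-M}\right]\\
&\le\frac{1-M^2}{2}\,(x+\sinh x\cosh x).
\end{aligned}
$$

Using $\tanh\delta=(\tanh x-m)/(1-m\tanh x)$, we find

$$
\begin{aligned}
\mathcal Z^2\delta\,m'&\le\delta\,\mathcal Z\mathcal Z'(\coth x-m)\\
&=\delta\coth\delta\;\frac{\mathcal Z'}{\sinh x}\,(\mathcal Z\sinh x-\mathcal Z'\cosh x)\\
&\le x\coth x\cdot r\cdot\frac{1-r}{2}(x+\sinh x\cosh x)=2x\,r(1-r)\,c(x).
\end{aligned}
$$

Together with Eq. (C1), this gives $0\le\delta\,m'\le c(x)I$. Integrating Eq. (6) from $x_0$ to $x_1$ yields Eq. (13).

## Appendix D: Monotonic protocols at strong coupling

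We first show that no monotonic protocol requires more work than the sudden quench. Let $m_t=\langle\sigma_z\rangle_t$, $u(t)=\epsilon(t)-\epsilon_0$, and $G(t)=\int_0^tm_{t'}\,du(t')$. The work done up to time $t$ is $-G/2$.

Suppose that the splitting is returned suddenly to $\epsilon_0$ at time $t$. A thermal state is passive, meaning that any cyclic change of the Hamiltonian requires nonnegative work [18]. Hence $m_tu-G\ge0$. Since $\dot u\ge0$,

$$
\frac{d}{dt}\frac Gu=\frac{\dot u\,(m_tu-G)}{u^2}\ge0 .
$$

The ratio $G/u$ starts from the equilibrium value $m(x_0)$, so $W\le-m(x_0)(\epsilon_1-\epsilon_0)/2$. Therefore

$$
\Sigma^B\le\int_{x_0}^{x_1}[m(x)-m(x_0)]\,dx=\int_{x_0}^{x_1}(x_1-x)\,m'\,dx .
$$

With Eqs. (4) and (6) and $\delta\le x$, we obtain the protocol-independent bound

$$
\Sigma^{vN}\le\int_{x_0}^{x_1}(x_1m'-I)\,dx. \tag{D1}
$$

Put $r_4=\overline{M^4}=\mathcal Z^{(4)}(0)$. Equation (C2) and the inequality $\cosh xM-1\le M^2(\cosh x-1)$ give

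$$
1\le\mathcal Z\le1+r(\cosh x-1),\qquad m'\le\mathcal Z''\le r+r_4(\cosh x-1). \tag{D2}
$$

It remains to estimate $r$ and $r_4$. They are the averages of $e^{-\mathcal E}$ over two and four uniformly distributed kinks, respectively. Let $k=\min K>0$, which is proportional to $\eta$. If a path has $s=+1$ on a set of length $\ell$, then

$$
\mathcal E\ge2k\ell(1-\ell)\ge k\min(\ell,1-\ell).
$$

After symmetrization under $\ell\to1-\ell$, the density of $\ell$ is $1$ for two kinks and $6\ell(1-\ell)$ for four. In addition, $Q(\ell)\le4\beta\lambda\min(\ell,1-\ell)$. Thus

$$
\frac{1-e^{-2\beta\lambda}}{2\beta\lambda}\le r\le\frac2k,\qquad r_4\le\frac{12}{k^2}.
$$

As $\eta\to\infty$, both $r$ and $r_4/r$ tend to zero. Inserting Eqs. (C1) and (D2) into Eq. (D1), we find

$$
\Sigma^{vN}\le r\left[\int_{x_0}^{x_1}(x_1-2x)\,dx+o(1)\right]=-r\,[x_0(x_1-x_0)+o(1)],
$$

uniformly over the protocols. This proves Theorem 4.

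## References

1. M. Esposito, K. Lindenberg, and C. Van den Broeck, New J. Phys. **12**, 013013 (2010).
2. M. Campisi, P. Talkner, and P. Hänggi, Phys. Rev. Lett. **102**, 210401 (2009).
3. A. E. Allahverdyan and Th. M. Nieuwenhuizen, Phys. Rev. E **64**, 056117 (2001).
4. I. Kim and G. Mahler, arXiv:0904.3522.
5. S. Hilt, S. Shabbir, J. Anders, and E. Lutz, arXiv:1004.1599.
6. N. S. Williams, K. Le Hur, and A. N. Jordan, arXiv:1009.4382.
7. K. Goyal, X. He, and R. Kawai, arXiv:1904.07508.
8. S. Sakamoto and Y. Tanimura, J. Chem. Phys. **153**, 234107 (2020); arXiv:2012.09546.
9. P. M. Riechers and M. Gu, Phys. Rev. E **103**, 042145 (2021).
10. T. Nishiyama and Y. Hasegawa, arXiv:2602.01669.
11. M. M. Wolf, F. Verstraete, M. B. Hastings, and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).
12. H. Spohn and R. Dümcke, J. Stat. Phys. **41**, 389 (1985).
13. G. De Palma and D. Trevisan, Commun. Math. Phys. **360**, 639 (2018); arXiv:1706.00440.
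14. G. De Palma and S. Huber, arXiv:1803.00470; Z. Liu, J. Wan, and J. Wu, arXiv:2610.06201.
15. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
16. J. Groeneveld, R. J. Boel, and P. W. Kasteleyn, Physica A **93**, 138 (1978); M. Aizenman, H. Duminil-Copin, V. Tassion, and S. Warzel, arXiv:1801.04960.
17. G. R. Grimmett and M. S. T. Piza, Commun. Math. Phys. **189**, 465 (1997).
18. W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).
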